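\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\grcong}{\cong_{gr}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\Gr}{\mathrm{Gr}\text{-}}
\DeclareMathOperator{\END}{END}

\begin{document}

\title[Homogeneous Morita equivalence]{Homogeneous Morita equivalence for graded rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Ruiz and Tomforde characterized homogeneously graded equivalence of
unital graded rings by corners of finite matrix rings, by Morita contexts, and
by graded isomorphisms of infinite matrix rings. We give a short proof of their
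theorem. The isomorphism of infinite matrix rings, originally obtained from an
induction and a direct limit, is given here by a closed formula that is checked
by multiplying out two products. The same formula handles the shifted gradings.
\end{abstract}

\maketitle

\section{Introduction}

By Morita's theorem \cite{Morita}, an equivalence between the module categories
of unital rings $A$ and $B$ can be detected by a full corner of a matrix ring,
or by a pair of bimodules. Stephenson \cite{Stephenson} showed that it can also
be detected by an isomorphism $\M_\infty(A)\cong\M_\infty(B)$, where
$\M_\infty$ denotes the $\NN\times\NN$ matrices of finite support. The main
result of Abrams, Ruiz and Tomforde \cite{ART} is the following graded form of
these facts. Its terms are defined in Sections \ref{sec:stab} and
\ref{sec:equiv}.

\smallskip
\noindent{\bf The Homogeneously Graded Version of the Extended Morita Theorem.}
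For unital rings $A$ and $B$ graded by an abelian group $\Gamma$, these five
conditions are equivalent.
\begin{itemize}
\item[(HG1)] $A$ is homogeneously graded equivalent to $B$.
\item[(HG2)] $A\grcong e\M_n(B)e$ for some $n\in\NN$ and some idempotent
$e\in\M_n(B_0)$ that is full in $\M_n(B_0)$.
\item[(HG3)] Some homogeneously graded surjective Morita context connects $A$
and $B$.
\item[(HG4)] $\M_\infty(A)\grcong\M_\infty(B)$ for the standard gradings.
\item[(HG4*)] $\M_\infty(A)[\delta]\grcong\M_\infty(B)[\delta]$ for every
sequence $\delta$ in $\Gamma$ that takes each of its values infinitely often.
\end{itemize}

\smallskip
\noindent We prove this (Theorem \ref{thm:main}) by a single cycle,
\[
\text{(HG1)}\Rightarrow\text{(HG2)}\Rightarrow\text{(HG4*)}\Rightarrow
\text{(HG4)}\Rightarrow\text{(HG3)}\Rightarrow\text{(HG1)}.
\]
Apart from basic properties of modules and tensor products, we use one textbook
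fact: an equivalence of module categories preserves finitely generated
projective generators \cite[\S21]{AF}. Four observations relate the proof to
earlier work.

First, the difficulty lies in showing that $\M_\infty(R)\grcong\M_\infty(pRp)$
when the idempotent $p$ is full in $R_0$. The proof in \cite{ART} adapts
Brown's back-and-forth construction \cite[Lemma 2.5]{Brown}, which underlies
the Brown--Green--Rieffel theorem \cite{BGR}. It builds two sequences of
infinite matrices recursively and then intertwines two direct limits. The
recent $C^*$-algebraic version, by Quigg, Ruiz and Sims \cite{QRS}, quotes
Brown's lemma at this point. We replace the construction by the finite
calculation in Lemma \ref{lem:formula}.

Second, there are other proofs of ungraded stabilization, some valid for
classes of nonunital rings; see \cite[Theorem 1.16]{SS} for a version due to
Ara. The closest to ours is that of Dokuchaev, Exel and Sim\'on
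\cite[Proposition 7.6 and Theorem 8.2]{DES}. They run Eilenberg's swindle on
infinite direct sums, and they introduce ``finitely determined'' maps in order
to show that the resulting isomorphism and its inverse yield multipliers. Here
no such verification is needed. Our multipliers are polynomials over $R_0$ in
four fixed zero-one matrices, so they automatically have finite rows, finite
columns and degree zero.

Third, the ideas behind the formula are classical. The absorption argument is
that of Eilenberg's swindle and Pe{\l}czy\'nski's decomposition method
\cite{Pel}. The relations \eqref{eq:leavitt} are Leavitt's \cite{Leavitt}, and
the orthogonal family $s^it$ is familiar from Cuntz algebras \cite{Cuntz}.
Section \ref{sec:equiv} consists of standard Morita arguments with attention to
degrees (compare \cite[\S2.3]{Hazrat} and \cite[\S3]{ART}), and the corner
bimodule used for (HG4)$\Rightarrow$(HG3) also appears in \cite{QRS}. What we
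contribute is the reduction of graded stabilization to one explicit identity,
and the resulting short route through the theorem.

Fourth, this route shortens the rest of the argument as well. Unlike
\cite{ART}, we do not use the graded Morita theorem
\cite[Theorem 2.3.7]{Hazrat}, composition of Morita contexts, or the linking
ring, and (HG4*) requires no separate treatment.

\section{The Algebraic Stabilization Theorem}\label{sec:stab}

This section supplies the isomorphisms of infinite matrix rings. Throughout,
$\Gamma$ is an abelian group, ``graded'' means $\Gamma$-graded, and $\grcong$
denotes a degree-preserving isomorphism. Matrix units are written $e_{i,j}$.

\begin{definition}
An idempotent $p$ of a ring $C$ is \emph{full in $C$} if $CpC=C$. Let $R$ be a
graded ring. For an idempotent $p\in R_0$ we grade $pRp$ by
$(pRp)_\gamma=pR_\gamma p$. The \emph{standard grading} of $\M_n(R)$, for
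$n\leq\infty$, has components $\M_n(R_\gamma)$, and is used unless another is
named. For a sequence $\delta=(\delta_i)_{i\in\NN}$ in $\Gamma$, we write
$\M_\infty(R)[\delta]$ for $\M_\infty(R)$ graded so that $(a_{i,j})$ has degree
$\gamma$ when $a_{i,j}\in R_{\gamma+\delta_j-\delta_i}$ for all $i,j$. Thus
$\delta=0$ gives the standard grading.
\end{definition}

\begin{theorem}\label{thm:stab}
Let $R$ be a unital graded ring, and let $p\in R_0$ be an idempotent that is
full in $R_0$. If $\delta$ takes each of its values infinitely often, then
$\M_\infty(R)[\delta]\grcong\M_\infty(pRp)[\delta]$.
\end{theorem}

Here is the strategy. Repeat $p$ and $q=1-p$ infinitely often along the
diagonal. Then $q$ is equivalent to two copies of itself, and fullness places a
copy of $q$ inside $p$, with some complement $g$. Hence
\[
1\;\sim\;p\oplus q\;\sim\;g\oplus q\oplus q\;\sim\;g\oplus q\;\sim\;p.
\]
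The next lemma writes this equivalence down.

\begin{lemma}\label{lem:formula}
Let $C\subseteq T$ be rings with the same identity, and let $p$ be a full
idempotent of $C$. Suppose that $s,t,s^*,t^*\in T$ commute with every element
of $C$ and satisfy
\begin{equation}\label{eq:leavitt}
s^*s=t^*t=1,\qquad s^*t=t^*s=0,\qquad ss^*+tt^*=1.
\end{equation}
Then $wz=p$ and $zw=1$ for some $w,z\in T$.
\end{lemma}

\begin{proof}
Put $q=1-p$. By fullness, $q=\sum_{i=1}^m x_iy_i$ with $x_i\in qCp$ and
$y_i\in pCq$. Set
\[
x=\sum_{i=1}^m x_i\,t^*(s^*)^i\in qTp,\qquad
y=\sum_{i=1}^m y_i\,s^it\in pTq.
\]
By \eqref{eq:leavitt}, $t^*(s^*)^is^jt$ is $1$ if $i=j$ and is $0$ otherwise,
so $xy=q$. Next set
\[
g=p-yx,\qquad u=sx+tq,\qquad v=ys^*+qt^*.
\]
From $xy=q$ we get $xg=gy=0$, and clearly $qg=gq=0$. It follows that $g^2=g$
and $ug=gv=0$. Also $qu=u$, and \eqref{eq:leavitt} together with $xq=qy=0$
gives
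\[
uv=sqs^*+tqt^*=q,\qquad vu=yx+q.
\]
Therefore $w=g+yu$ and $z=g+vx$ satisfy
\[
wz=g+y(uv)x=g+yx=p,\qquad zw=g+v(xy)u=g+vu=p+q=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Write $K=\M_\infty(R)[\delta]$. Let $T$ be the ring of row- and column-finite
$\NN\times\NN$ matrices over $R_0$ whose $(i,j)$ entry vanishes whenever
$\delta_i\neq\delta_j$. Multiplication by an element of $T$, on either side,
maps each component $K_\gamma$ into itself. We regard $R_0$ as the subring of
scalar matrices in $T$, so that $pKp=\M_\infty(pRp)[\delta]$.

Each nonempty fibre of $\delta$ is countably infinite, and so splits into two
copies of itself. Hence there are injections $\sigma,\tau\colon\NN\to\NN$ with
complementary images such that $\delta_{\sigma(j)}=\delta_{\tau(j)}=\delta_j$
for all $j$. The matrices
\[
s=\sum_j e_{\sigma(j),j},\qquad t=\sum_j e_{\tau(j),j}
\]
and their transposes $s^*,t^*$ lie in $T$, commute with $R_0$, and satisfy
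\eqref{eq:leavitt}. Lemma \ref{lem:formula}, with $C=R_0$, provides $w,z\in T$
with $wz=p$ and $zw=1$. In particular $pw=w$ and $zp=z$. So $a\mapsto waz$ is a
degree-preserving ring homomorphism $K\to pKp$, and $b\mapsto zbw$ is its
inverse.
\end{proof}

\section{Homogeneously graded equivalence}\label{sec:equiv}

We turn to the two implications that involve (HG1). Let $A$ and $B$ be unital
graded rings. We write $\Mod A$ for the category of right $A$-modules, and
$\Gr A$ for that of graded right $A$-modules and degree-preserving maps. For
$\alpha\in\Gamma$, the \emph{suspension} $\mathcal T_\alpha$ regrades a module
$V$ as $V(\alpha)$, where $V(\alpha)_\gamma=V_{\alpha+\gamma}$, and leaves maps
unchanged. A \emph{graded equivalence} $\Gr A\to\Gr B$ is a functor that
commutes with all suspensions and has a quasi-inverse with the same property.
Tensor products are graded by total degree, with modules over $A_0$ and $B_0$
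placed in degree zero. The next two notions are those of \cite{ART}.

\begin{definition}\label{def:hge}
The rings $A$ and $B$ are \emph{homogeneously graded equivalent} if there are a
graded equivalence $\psi\colon\Gr A\to\Gr B$ and an equivalence
$\eta\colon\Mod A_0\to\Mod B_0$ such that
$\psi(V\otimes_{A_0}A)\grcong\eta(V)\otimes_{B_0}B$ for every right
$A_0$-module $V$.
\end{definition}

\begin{definition}\label{def:context}
A \emph{homogeneously graded surjective Morita context} consists of graded
bimodules ${}_AM_B$ and ${}_BN_A$ and degree-preserving bimodule maps
$M\otimes_BN\to A$ and $N\otimes_AM\to B$, written as multiplication, such that
\[
(mn)m'=m(nm'),\qquad (nm)n'=n(mn'),\qquad M_0N_0=A_0,\qquad N_0M_0=B_0
\]
for $m,m'\in M$ and $n,n'\in N$. Both maps are then surjective, because their
images are ideals containing $1$.
\end{definition}

\begin{proposition}\label{prop:12}
{\rm (HG1)} implies {\rm (HG2)}.
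\end{proposition}

\begin{proof}
Take $\psi$ and $\eta$ as in Definition \ref{def:hge}. The $B_0$-module
$\eta(A_0)$ is a finitely generated projective generator, so it is isomorphic
to the module of columns $eB_0^n$ for some idempotent $e\in\M_n(B_0)$. As this
module is a generator, there is a surjection $(eB_0^n)^r\to B_0^n$ for some
$r\in\NN$, and the surjection splits. Writing its components and those of a
splitting as matrices, we obtain $1=\sum_{i=1}^r c_ied_i$ in $\M_n(B_0)$. Thus
$e$ is full in $\M_n(B_0)$. Moreover,
\[
\psi(A)\grcong\psi(A_0\otimes_{A_0}A)\grcong eB_0^n\otimes_{B_0}B\grcong eB^n,
\]
where the standard basis of $B^n$ has degree zero.

For a graded module $V$, let $\END(V)$ be the graded ring whose component of
degree $\gamma$ consists of the morphisms $V\to V(\gamma)$. Its product is
composition of the underlying maps; that is, $fh=\mathcal T_\beta(f)\circ h$
when $h$ has degree $\beta$. The equivalence $\psi$ is additive and fully
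faithful, and commutes with suspensions, so $f\mapsto\psi(f)$ gives
$\END(A)\grcong\END(\psi(A))$. Left multiplication identifies $A$ with
$\END(A)$ and $\M_n(B)$ with $\END(B^n)$ as graded rings, and hence
$e\M_n(B)e$ with $\END(eB^n)$. Therefore
\[
A\grcong\END(A)\grcong\END(\psi(A))\grcong\END(eB^n)\grcong e\M_n(B)e.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:31}
{\rm (HG3)} implies {\rm (HG1)}.
\end{proposition}

\begin{proof}
Take $M$ and $N$ as in Definition \ref{def:context}, and write
$1_A=\sum_i m_in_i$ with $m_i\in M_0$ and $n_i\in N_0$. Multiplication gives
degree-preserving bimodule maps
\begin{equation}\label{eq:three}
M\otimes_BN\to A,\qquad M_0\otimes_{B_0}N_0\to A_0,\qquad
M_0\otimes_{B_0}B\to M.
\end{equation}
The one formula $c\mapsto\sum_i m_i\otimes n_ic$ inverts all three. Indeed,
$\sum_i m_i(n_ic)=c$. In the other direction, for a pure tensor $m\otimes d$ in
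any of the three domains, $n_im$ lies in the ring over which the tensor product
is formed, so
\[
\sum_i m_i\otimes n_i(md)=\sum_i m_i(n_im)\otimes d=m\otimes d.
\]
By symmetry, $N\otimes_AM\grcong B$ and $N_0\otimes_{A_0}M_0\cong B_0$ as
bimodules.

Consequently $\psi=-\otimes_AM\colon\Gr A\to\Gr B$ and
$\eta=-\otimes_{A_0}M_0\colon\Mod A_0\to\Mod B_0$ are equivalences, with
quasi-inverses $-\otimes_BN$ and $-\otimes_{B_0}N_0$. Both $\psi$ and its
quasi-inverse commute with suspensions. For a right $A_0$-module $V$, the third
isomorphism in \eqref{eq:three} gives
\[
\psi(V\otimes_{A_0}A)\grcong V\otimes_{A_0}M
\grcong V\otimes_{A_0}M_0\otimes_{B_0}B=\eta(V)\otimes_{B_0}B.\qedhere
\]
\end{proof}

\begin{remark}
The introduction of \cite{ART} phrases (HG1) with the further requirement that
$\psi$ be compatible, under the forgetful functors, with an equivalence
$\Mod A\to\Mod B$. Our proof covers this formulation too, since $-\otimes_AM$
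is also an equivalence on ungraded modules.
\end{remark}

\section{The Homogeneously Graded Version of the Extended Morita Theorem}

It remains to close the cycle. Note that for any unital graded ring $D$ and any
$n\leq\infty$, the idempotent $e_{1,1}$ is full in $\M_n(D_0)$, and its corner
in $\M_n(D)$ is graded isomorphic to $D$.

\begin{theorem}[Abrams--Ruiz--Tomforde]\label{thm:main}
For unital $\Gamma$-graded rings $A$ and $B$, conditions {\rm (HG1)},
{\rm (HG2)}, {\rm (HG3)}, {\rm (HG4)} and {\rm (HG4*)} are equivalent.
\end{theorem}

\begin{proof}
(HG1)$\Rightarrow$(HG2). This is Proposition \ref{prop:12}.

(HG2)$\Rightarrow$(HG4*). Put $R=\M_n(B)$. The idempotents $e$ and $e_{1,1}$
are full in $R_0$, and their corners are graded isomorphic to $A$ and $B$.
Applying Theorem \ref{thm:stab} to each of them, and the corner isomorphisms
entrywise, we get
\[
\M_\infty(A)[\delta]\grcong\M_\infty(R)[\delta]\grcong\M_\infty(B)[\delta].
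\]

(HG4*)$\Rightarrow$(HG4). Take $\delta=0$.

(HG4)$\Rightarrow$(HG3). Put $R=\M_\infty(B)$, and let
$\varphi\colon\M_\infty(A)\to R$ be a graded isomorphism. The idempotents
$e=\varphi(e_{1,1})$ and $f=e_{1,1}$ of $R_0$ are both full in $R_0$, and we
may identify the graded rings $A$ and $B$ with $eRe$ and $fRf$. Take $M=eRf$
and $N=fRe$, with gradings, actions and pairings inherited from $R$. The
associativity conditions hold because they hold in $R$. Finally,
$M_0N_0=eR_0fR_0e=eR_0e=A_0$, and likewise $N_0M_0=B_0$.

(HG3)$\Rightarrow$(HG1). This is Proposition \ref{prop:31}.
\end{proof}

\begin{remark}
Fullness in the zero component cannot be weakened to fullness. Let $A=k$ be a
field, $\ZZ$-graded in degree zero, and let $B=\M_2(k)$ with
$\deg e_{i,j}=j-i$. Then $e_{1,1}$ is full in $B$, with corner $A$. However,
$\M_\infty(A)$ is concentrated in degree zero, while every
$\M_\infty(B)[\delta]$ contains $B$ as a graded corner. This example also shows
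that condition (GM2) in the May 2022 version of \cite{ART} does not imply
condition (GM4) as stated there. Those conditions belong to a separate result
on ordinary graded equivalence, which plays no part in Theorem \ref{thm:main}.
\end{remark}

\end{document}
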